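\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{One estimate, used twice, rounds any convex body \\
in $4n$ Minkowski symmetrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of Klartag's theorem that every convex body in
$\RR^n$ can be made almost Euclidean by $5n-4$ Minkowski symmetrizations. The
proof consists of one concentration estimate, applied twice. It uses only
$4n-3$ symmetrizations, and it lowers the relative error from
$C \log\log n / \sqrt{\log n}$ to $C \log n / \sqrt n$.
\end{abstract}

\section{Introduction}

Let $n \geq 2$, and let $K \subset \RR^n$ be a convex body with support
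function $h_K(x) = \max_{y \in K} \langle x,y \rangle$. Write $|\cdot|$ for the
Euclidean norm, $D$ for its unit ball, and $\sigma$ for the uniform probability
measure on $S^{n-1}$. A unit vector $u$ determines the reflection
$\pi_u x = x - 2\langle x,u\rangle u$. The Minkowski symmetrization of $K$ with
respect to $u$ is the body $\frac12 (K + \pi_u K)$, whose support function is
$\frac12 (h_K + h_K \circ \pi_u)$.

\medskip Three parameters of $K$ will be followed:
$$ M^*(K) = \int_{S^{n-1}} h_K \, d\sigma, \qquad
   R(K) = \max_{S^{n-1}} h_K, \qquad
   d(K) = \max_{S^{n-1}} |h_K - M^*(K)| . $$
The first is half the mean width. The second equals $\max_{y \in K}|y|$, so
$h_K$ is $R(K)$-Lipschitz. The third measures roundness: for $0<\eta<1$, the
inequality $d(K) \leq \eta M^*(K)$ means that
$$ (1-\eta) M^*(K) D \ \subset \ K \ \subset \ (1+\eta) M^*(K) D . $$
A symmetrization preserves $M^*$, and it increases neither $R$ nor $d$.

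\medskip Bourgain, Lindenstrauss and Milman \cite{BLM} showed that
$Cn\log n$ symmetrizations in independent random directions bring any body close
to a ball. For such directions the logarithm is needed \cite{K1}. Klartag
\cite{K2} removed it by taking the directions from orthonormal bases. His
theorem states that $5n-4$ symmetrizations ($4n-4$ for an unconditional body)
produce a body $\tilde K$ with
\begin{equation}
 d(\tilde K) \leq C \, \frac{|\log\log n|}{\sqrt{\log n}} \, M^*(K).
 \label{klartag}
\end{equation}
He later showed in \cite{K3} that $Cn\log(1/\eta)$ symmetrizations give any
accuracy $0<\eta<\frac12$. That argument takes (\ref{klartag}) as its starting
point, and I know of no earlier proof of (\ref{klartag}) other than the
original one.

\medskip Theorem \ref{main} below gives
$d(\tilde K) \leq C \frac{\log n}{\sqrt n} M^*(K)$ after $4n-3$
symmetrizations, and after $4n-4$ if $K=-K$. Since extra symmetrizations do no
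harm, this contains both cases of Klartag's theorem.

\medskip The construction is taken from the last step of \cite{K2}: fix two
bases with small mutual scalar products, rotate them together at random, and
symmetrize with respect to both. The new support function, at a given point, is
an average of $h_K$ over $4^n$ points. In \cite{K2} a combinatorial lemma from
\cite{BLM} splits these points into nearly orthogonal families of size about
$\log n$, and concentration of measure is applied to each family. This is
effective only when $R(K)/M^*(K)$ is well below $\sqrt{\log n}$. Two
preliminary steps, based on $\psi_\alpha$ estimates and rearrangements, are
needed to get there.

The observation of this note is that the average should not be split. As a
function of the rotation, the whole average has Lipschitz constant of order
$R(K)/\sqrt n$. The resulting estimate is useful even when $R(K)/M^*(K)$ is of
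order $\sqrt n$, which is the worst case. It therefore replaces the preliminary
steps as well as the combinatorial lemma.

\medskip The ingredients are not new. The second moment computation
(\ref{moment}) is essentially the one in \cite[Lemma 4.2]{K2}. Bounding the
Lipschitz constant of an average by second moments, as in Lemma \ref{average},
is a device from the study of random marginals of probability measures; see
E.~Meckes \cite{M1}. Both are proved below. The only facts quoted are the
concentration inequality on $SO(n)$ and the volume bound for nets, both of which
are also used in \cite{K2}.

\medskip Throughout, $C$ is a positive universal constant that may change from
line to line, while $c_0$ and $C_1$ are fixed. All bases are orthonormal, and
$\|A\|_{HS}$ is the Hilbert--Schmidt norm of a matrix $A$.

\section{First Step: A Randomly Rotated Pair of Bases}

The reflections associated with a basis $\{u_i\}_{i=1}^n$ commute, and each
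changes the sign of one coordinate. Hence symmetrizing $K$ with respect to
$u_1,\dots,u_n$ gives the body with support function
\begin{equation}
 x \ \mapsto \ \EE_\eps \, h_K \Big( \sum_i \eps_i \langle x,u_i \rangle u_i
 \Big), \label{basis}
\end{equation}
where $\eps$ is uniform in $\{\pm 1\}^n$. This operation will be called
symmetrization with respect to the basis. Its result is unchanged if $K$ is
translated, because $\EE \eps_i = 0$.

\begin{proposition}
Let $\{u_i\}$ and $\{v_j\}$ be bases with
$|\langle u_i,v_j \rangle| \leq \delta$ for all $i,j$. Let $U$ be uniformly
distributed in $SO(n)$. Symmetrize a convex body $K$ with respect to $\{Uu_i\}$
and then with respect to $\{Uv_j\}$, and call the result $K_U$. Then, with
probability at least $1-n^{-n}$,
$$ d(K_U) \leq C_1 \delta \sqrt{\log n} \, R(K). $$
\label{pair}
\end{proposition}

The value $\delta = \sqrt{2/n}$ is available in every dimension. Take
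$u_i = e_i$, the standard basis, and the real Fourier basis
$$ v_j = \frac{1}{\sqrt n} \sum_{k=1}^n
   \Big( \cos \frac{2\pi jk}{n} + \sin \frac{2\pi jk}{n} \Big) e_k
   \qquad (1 \leq j \leq n). $$
These vectors are orthonormal, as one sees by summing over $k$ the identity
$(\cos a + \sin a)(\cos b + \sin b) = \cos(a-b) + \sin(a+b)$. Call these two
bases the Fourier pair.

\begin{corollary}
Every convex body $K$ can be transformed, by symmetrization with respect to two
bases, into a body $K_1$ with $R(K_1) \leq C \sqrt{\log n} \, M^*(K)$.
\label{radius}
\end{corollary}

The proposition relies on the Gromov--Milman inequality \cite{GM} (see
\cite[Theorem 5.2.7]{V} or \cite[Theorem 5.17]{M2}). If $F:SO(n) \to \RR$
satisfies $|F(U)-F(V)| \leq L \|U-V\|_{HS}$ for all $U,V$, then for uniform $U$
and every $t>0$,
\begin{equation}
 \PP \{ |F(U) - \EE F(U)| > t \} \leq 2 \exp ( -c_0 n t^2 / L^2 ).
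 \label{GM}
\end{equation}

\begin{lemma}
Let $Y$ be a random vector in $S^{n-1}$ such that
$\EE |AY|^2 \leq \delta^2 \|A\|_{HS}^2$ for every $n \times n$ matrix $A$. Put
$F(U) = \EE_Y h_K(UY)$. Then for uniform $U \in SO(n)$ and every $t>0$,
$$ \PP \{ |F(U) - M^*(K)| > t \}
   \leq 2 \exp \Big( -\frac{c_0 n t^2}{\delta^2 R(K)^2} \Big). $$
\label{average}
\end{lemma}

\emph{Proof:} For a fixed unit vector $y$, the point $Uy$ is uniform on the
sphere. Thus $\EE F(U) = M^*(K)$. By the Cauchy--Schwarz inequality,
$$ |F(U)-F(V)| \leq R(K) \, \EE |(U-V)Y| \leq \delta R(K) \|U-V\|_{HS}, $$
so (\ref{GM}) applies with $L = \delta R(K)$. \hfill $\square$

\bigskip \emph{Proof of Proposition \ref{pair}:} Write $R=R(K)$ and fix
$x \in S^{n-1}$. Two applications of (\ref{basis}) give
$$ h_{K_U}(Ux) = \EE_Y h_K(UY), \qquad
   Y = \sum_{i,j} \eps_i \eps'_j \langle x,v_j \rangle
       \langle v_j,u_i \rangle u_i , $$
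where $\eps,\eps'$ are independent and uniform in $\{\pm 1\}^n$. The vector $Y$
is obtained from $x$ by reflections, so $|Y|=1$, and its law does not depend on
$U$. The $n^2$ products $\eps_i \eps'_j$ are orthonormal in $L_2$. Therefore,
for every matrix $A$,
\begin{equation}
 \EE |AY|^2 = \sum_{i,j} \langle x,v_j \rangle^2 \langle v_j,u_i \rangle^2
 |Au_i|^2 \leq \delta^2 \|A\|_{HS}^2 . \label{moment}
\end{equation}
Lemma \ref{average}, with $t = 2 \delta R \sqrt{(\log n)/c_0}$, shows that
\begin{equation}
 |h_{K_U}(Ux) - M^*(K)| \leq t \label{point}
\end{equation}
except with probability $2n^{-4n}$.

By the volume bound \cite[Lemma 2.6]{MS}, the sphere has a
$\frac{1}{\sqrt n}$-net with at most $(1+2\sqrt n)^n \leq n^{2n}$ points. With
probability at least $1 - 2n^{-2n} \geq 1-n^{-n}$, inequality (\ref{point})
holds at all of them. The function $x \mapsto h_{K_U}(Ux)$ is $R$-Lipschitz, so
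on this event $d(K_U) \leq t + R/\sqrt n$. Finally $1/\sqrt n \leq \delta$,
because $\sum_i \langle u_i,v_1 \rangle^2 = 1$. \hfill $\square$

\bigskip \emph{Proof of Corollary \ref{radius}:} Translate $K$ so that
$0 \in K$. This changes neither $M^*(K)$ nor $K_U$. For each $y \in K$ we now
have $h_K \geq \max\{\langle \cdot,y \rangle,0\}$. Evaluating at a standard
Gaussian vector $G$ gives
$|y|/\sqrt{2\pi} \leq \EE h_K(G) = M^*(K) \, \EE|G|$. Hence
\begin{equation}
 R(K) \leq \sqrt{2\pi n} \, M^*(K). \label{trivial}
\end{equation}
For any $U$ satisfying the conclusion of Proposition \ref{pair},
\begin{equation}
 R(K_U) \leq M^*(K) + d(K_U)
 \leq \big( 1 + C_1 \delta \sqrt{2\pi n \log n} \, \big) M^*(K).
 \label{first}
\end{equation}
Take the Fourier pair, for which $\delta = \sqrt{2/n}$. \hfill $\square$

\section{Second Step: The Same Estimate Again}

With the radius reduced from $\sqrt n$ to $\sqrt{\log n}$, a second use of
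Proposition \ref{pair} finishes the proof.

\begin{theorem}
Let $n \geq 2$ and let $K \subset \RR^n$ be a convex body. There are $4n-3$
Minkowski symmetrizations that transform $K$ into a body $\tilde K$ with
$$ \forall x \in S^{n-1} \qquad
   |h_{\tilde K}(x) - M^*(K)| \leq C \, \frac{\log n}{\sqrt n} \, M^*(K). $$
If $K=-K$, then $4n-4$ symmetrizations are enough.
\label{main}
\end{theorem}

\emph{Proof:} Let $K_1$ be the body from Corollary \ref{radius}. Proposition
\ref{pair}, applied to $K_1$ and the Fourier pair, yields a body $\tilde K$
with $M^*(\tilde K) = M^*(K)$ and
$$ d(\tilde K) \leq C_1 \sqrt{\frac{2 \log n}{n}} \, R(K_1)
   \leq C \, \frac{\log n}{\sqrt n} \, M^*(K). $$
Four bases were used, and the symmetrizations are counted as in \cite{K2}. The
$n$ reflections of a basis have product $-\mathrm{Id}$. So the body is symmetric
about the origin after the first basis, and it remains so. Such a body, once
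symmetrized with respect to $n-1$ vectors of a basis, is already invariant under
the last reflection. The total is therefore $n + 3(n-1)$, or $4(n-1)$ if
$K=-K$. \hfill $\square$

\bigskip The two remarks below are not needed for Theorem \ref{main}.

\medskip \emph{Remark (random bases):} Klartag also treats a process with one
arbitrary basis followed by five independent random ones. Here four independent
uniform bases, grouped in two pairs, are enough. A scalar product of vectors from
two different bases is distributed as $\langle Ue_1,e_1 \rangle$, which is a
$1$-Lipschitz function of $U$ with mean zero. By (\ref{GM}) and a union bound,
both pairs satisfy the hypothesis of Proposition \ref{pair} with
$\delta = \sqrt{15 (\log n)/(c_0 n)}$, except with probability $4n^{-13}$.
Rotating each pair by an independent uniform element of $SO(n)$ does not change
the joint law of the bases. Thus (\ref{first}) and Proposition \ref{pair} give
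$$ d(\tilde K) \leq C \, \frac{(\log n)^2}{\sqrt n} \, M^*(K) $$
with probability at least $1 - 4n^{-13} - 2n^{-n}$, for every starting body.

Proposition \ref{pair} also holds for $U$ uniform in $O(n)$: on the second
component of $O(n)$, apply it to a reflected copy of the pair. With the above
$\delta$ and $R(K) \leq C \log\log n \cdot M^*(K)$, it gives
\cite[Theorem 4.1]{K2} with a smaller error.

\medskip \emph{Remark (three bases):} A few more lines show that $3n-2$
symmetrizations give $d(\tilde K) \leq C (\log n)^{3/2} n^{-1/2} M^*(K)$. Assume
that $0 \in K$ and $M^*(K)=1$. Let $K'$ be the symmetrization of $K$ with respect
to $\{Ue_i\}$, and put $N(x) = h_{K'}(Ux)$. For $I \subset \{1,\dots,n\}$ of size
$k \geq 1$, the vector $Y = k^{-1/2} \sum_{i \in I} \eps_i e_i$ satisfies the
hypothesis of Lemma \ref{average} with $\delta = k^{-1/2}$. Take
$t = \sqrt{6\pi (\log n)/c_0}$. By that lemma and (\ref{trivial}),
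$$ N \Big( \sum_{i \in I} e_i \Big) \leq (1+t) \sqrt k $$
except with probability $2n^{-3k}$. Since $\sum_{k \geq 1} n^k \cdot 2n^{-3k}<1$,
some $U$ satisfies this for all $I$. Let $a_1 \geq \dots \geq a_n$ be the
absolute values of the coordinates of a unit vector $x$, and let $a_{n+1}=0$.
As $N$ is sublinear and invariant under sign changes,
$$ N(x) \leq (1+t) \sum_{k=1}^n (a_k - a_{k+1}) \sqrt k
   \leq (1+t) \sum_{k=1}^n \frac{a_k}{\sqrt k} \leq C \log n . $$
Hence $R(K') \leq C \log n$. Now apply Proposition \ref{pair} to $K'$ and the
Fourier pair, at a cost of $2(n-1)$ further symmetrizations.

\end{document}
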